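# A Necessary and Sufficient Marcinkiewicz Law of Large Numbers for Nonlinear Functions of Heavy-tailed, Long-range Dependent Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the Marcinkiewicz strong law $n^{-1/p}\sum_{k=1}^n(h(X_k)-Eh(X_0))\to0$ a.s., $1<p<2$, for nonlinear functions $h$ of a two-sided linear process whose coefficients decay like $l^{-\sigma}$, $\frac12<\sigma<1$. The innovations may be discrete, may have infinite variance and need not have regularly varying tails. The function may be discontinuous and locally unbounded. The criterion consists of explicit integrability conditions and an inequality for the Appell rank, and it decides the critical exponent itself. Heavy tails and long memory decouple, as they do for outer products, when $h$ grows faster than $|x|^{1/\sigma}$. For slower growth they combine: the innovations must have a moment of order $p/\sigma$, even if $h$ is bounded. Sufficiency follows from an almost sure expansion that also holds for multivariate processes.

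*MSC:* 60F15, 60G10, 62M10. *Keywords:* linear process, Marcinkiewicz strong law, heavy tails, long-range dependence, Appell rank.

## 1. Introduction

Let $\{\xi_l\}_{l\in\mathbb Z}$ be i.i.d., zero-mean and not identically zero. Let
$$X_k=\sum_{l\in\mathbb Z}c_{k-l}\xi_l,\qquad \sup_l(1+|l|)^\sigma|c_l|<\infty,\qquad E|\xi_0|^{1/\sigma}<\infty \tag{1}$$
for some $\sigma\in(\frac12,1)$. These conditions make the series converge almost surely. Given a Borel function $h$ and $p\in(1,2)$, we ask when the Marcinkiewicz strong law of large numbers (MSLLN)
$$n^{-1/p}S_n\to0\quad\text{a.s.},\qquad S_n=\sum_{k=1}^n\big(h(X_k)-Eh(X_0)\big), \tag{2}$$
holds. For independent data the answer is $E|h(X_0)|^p<\infty$.

Kouritzin and Sadeghi [9] identified (2), for nonlinear $h$ under both heavy tails and long memory, as a largely unexplored problem. They treated outer products and found that the two phenomena restrict $p$ separately. Kouritzin and Paul [8] extended this to higher products and left optimality open. Both arguments multiply out a polynomial, and both give sufficient conditions below a threshold.

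Here we obtain necessary and sufficient conditions. Assume that $h$ has finite Appell rank, a notion recalled in Section 3. The result then covers every locally integrable $h$ that is $O(|x|^q)$ at infinity for some $q<1/\sigma$. It also covers every $h$ of faster polynomial growth that is comparable at infinity to a doubling function.

The mechanism is as follows. An innovation of size $y$ displaces the process by about $yl^{-\sigma}$ at lag $l$, so it remains visible for about $y^{1/\sigma}$ steps. If $|h|$ is of size $H$, the effect on $S_n$ is of order
$$\Lambda(y)=\sum_{1\le l\le y^{1/\sigma}}H(yl^{-\sigma}). \tag{3}$$
It is $\Lambda(|\xi_0|)$ that must have a $p$-th moment. For $H(y)=y^2$ the first terms of (3) dominate and $\sigma$ disappears, which accounts for the decoupling in [9]. For slowly growing $H$ the number of terms dominates, and tails and memory interact.

## 2. Background

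### 2.1 Partial sums

For $h(x)=x$, Louhichi and Soulier [11] proved a MSLLN with stable innovations, and Zhang, Chen and Sung [19] obtained Baum–Katz estimates under long memory. We claim no novelty for sufficiency in this linear case. Grahovac, Kevei and Mihalčić [3] recently treated time integrals of mixed moving averages with integrable kernels. Their moment condition concerns the total contribution of one Poisson point, and (3) is a nonlinear counterpart.

### 2.2 Nonlinear functions

Most results concern convergence in distribution. Ho and Hsing [5] expanded $S_n$ in the polynomial forms used below. In [4] they gave an almost sure expansion for indicators, under a fourth moment and regularity of the innovation law. Wu [18] obtained almost sure bounds under summability conditions.

For innovations with tail index $\beta$, stable limits were found by Koul and Surgailis [7] and, for Appell polynomials, by Vaičiulis [17]. Surgailis [14, 15] discovered that bounded functions can have $\beta\sigma$-stable limits; see also Liu, Xiong and Xu [10]. The exponent $\beta\sigma$ and the role of a single large innovation come from this work. Those theorems assume regularly varying tails and do not give (2).

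### 2.3 Products

The closest strong law is the following. It is from [9] when $q=2$ and from [8, Proposition 1] in general.

**Theorem 1** ([8, 9]). *Let $q\ge2$ be an integer and suppose $\sup_{t\geq1}t^\gamma P(|\xi_0|^q>t)<\infty$ for some $\gamma>1$. Then (2) holds for $h(x)=x^q$ and $p<\gamma\wedge\frac2{3-2\sigma}$. If $q=2$, or if $q$ is even and $\xi_0$ is symmetric, it holds for $p<2\wedge\gamma\wedge\frac1{2-2\sigma}$.*

## 3. Main results

A *gauge* is a nondecreasing function $G:[0,\infty)\to(0,\infty)$ with $G(2y+1)\le DG(y)$ for some constant $D$. We write $G(x)$ for $G(|x|)$. Fix a gauge $H\ge1$, such as $(1+y)^q$, and define $\Lambda$ by (3).

Under the hypotheses below, $h_\infty(y)=Eh(X_0+y)$ is infinitely differentiable. Put $\mu_j=\nabla^jh_\infty(0)$. The *Appell rank* of $h$ is $m=\inf\{j\ge1:\mu_j\ne0\}$.

We begin with real-valued processes.

**Theorem 2.** *Assume (1), and that $c_l=c_*l^{-\sigma}+O(l^{-1-\sigma})$ as $l\to+\infty$, with $c_*\ne0$. Let $h$ be locally integrable with $h(x)=O(H(x))$ as $|x|\to\infty$. Suppose that $E\Lambda(|\xi_0|)<\infty$, that $m<\infty$, and that one of the following holds:*

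- **(G1)** $\sum_{i\ge0}2^{-i/\sigma}H(2^i)<\infty$;
- **(G2)** *for large $|x|$, $|h(x)|/H(x)$ is bounded away from zero and the sign of $h(x)$ depends only on the sign of $x$.*

*Then, for $1<p<2$, the MSLLN (2) holds if and only if*

- **(i)** $|h|^p$ *is locally integrable;*
- **(ii)** $E\Lambda(|\xi_0|)^p<\infty$;
- **(iii)** $m(\sigma-\frac12)>1-\frac1p$;
- **(iv)** *in case $m=1$, $E|\xi_0|^s<\infty$, where $\frac1s=\frac1p+\sigma-1$.*

**Remark 1.** The assumption $E\Lambda(|\xi_0|)<\infty$ makes $h(X_0)$ integrable, and it is automatic under (G1). For $H(y)=(1+y)^q$, condition (ii) reads
$$\begin{cases}E|\xi_0|^{p/\sigma}<\infty,&q<1/\sigma,\\ E\big(|\xi_0|^{1/\sigma}\log_+|\xi_0|\big)^p<\infty,&q=1/\sigma,\\ E|\xi_0|^{pq}<\infty,&q>1/\sigma.\end{cases}$$

**Remark 2.** Let $h$ be locally bounded, let $H(y)=(1+y)^q$, and put $\beta=\sup\{t:E|\xi_0|^t<\infty\}$. In the setting of Theorem 2, (2) holds for $p<p^*$ and fails for $p>p^*$, where
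$$\frac1{p^*}=\max\Big\{\frac12,\ \frac q\beta,\ \frac1{\beta\sigma},\ \eta_m\Big\},\qquad \eta_1=1-\sigma+\frac1{\beta\wedge2},\qquad\eta_m=1-m\big(\sigma-\tfrac12\big)\ \ (m\ge2).$$

**Remark 3.** Sufficiency uses neither (G1), (G2) nor $m<\infty$. Without (G1) and (G2), the proof still shows that (i) and $E|\xi_0|^{p/\sigma}<\infty$ are necessary when $m<\infty$. We do not claim necessity when $m=\infty$. That case occurs, for instance, for $h(x)=\cos x$ if the characteristic function of $X_0$ vanishes at $1$.

**Example 1.** Take $h(x)=|x|$, $\sigma=\frac34$ and symmetric innovations with $P(|\xi_0|>y)\sim y^{-12/5}$. The density $f$ of $X_0$ is everywhere positive (Section 4.5, Step 4), so $\mu_1=0$ and $\mu_2=2f(0)>0$. The summands have finite variance and (iii) holds for every $p<2$. Thus neither the marginal tails nor the rank restricts $p$. Nevertheless, (2) holds exactly for $p<\frac95$.

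Next let $\xi_l\in\mathbb R^{d'}$ and let the $c_l$ be $d\times d'$ matrices. Write $\phi$ for the characteristic function of $\xi_0$. We need one of two nondegeneracy conditions.

- **(S1)** As $l\to+\infty$, $c_l=c_*l^{-\sigma}+O(l^{-1-\sigma})$ with $c_*$ of rank $d$, and $\xi_0$ is not carried by a hyperplane.
- **(S2)** $|\phi(z)|=O(|z|^{-\delta})$ for some $\delta>0$, and for each $L$ the columns of the matrices $c_l$, $|l|>L$, span $\mathbb R^d$.

Now $\mu_j$ is a symmetric $j$-linear form. Define
$$Y_{k,j}=\sum_{l_1<\dots<l_j}\mu_j[c_{k-l_1}\xi_{l_1},\dots,c_{k-l_j}\xi_{l_j}],\qquad Z_{n,j}=\sum_{k=1}^nY_{k,j}.$$

**Theorem 3.** *Assume (1) and either (S1) or (S2). Let $1<p<2$, and let $h:\mathbb R^d\to\mathbb R$ be Borel with*
$$\sup_xH(x)^{-p}\int_{x+[0,1]^d}|h|^p<\infty,\qquad E\Lambda(|\xi_0|)^p<\infty.$$
*Then*
$$S_n=\sum_{j=1}^JZ_{n,j}+o(n^{1/p})\quad\text{a.s.},\qquad J=1\vee\Big\lfloor\frac{1-1/p}{\sigma-1/2}\Big\rfloor. \tag{4}$$
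*If (iii) and (iv) also hold, with $m=\infty$ allowed, then so does (2).*

The outer-product theorem of [9] allows two different decay exponents and a mixed tail condition, so it is not contained in Theorem 3.

### 3.1 Applications

In the first two applications the process is as in Theorem 2.

#### 3.1.1 Powers

Let $h(x)=x^q$, with $q\ge2$ an integer and $E|\xi_0|^q<\infty$. Then $\mu_1=qEX_0^{q-1}$. If this vanishes, then $q$ is even and $\mu_2>0$. Hence (2) holds if and only if
$$E|\xi_0|^{pq}<\infty\qquad\text{and}\qquad\frac1p>\begin{cases}\frac32-\sigma,&EX_0^{q-1}\ne0,\\2-2\sigma,&EX_0^{q-1}=0.\end{cases}$$
This settles the optimality question of [8] for powers. It also decides the endpoints in Theorem 1 and replaces symmetry by the exact condition $EX_0^{q-1}=0$.

#### 3.1.2 Empirical distribution functions and absolute moments

For $h=1_{(-\infty,x]}$ we have $\mu_1=-f(x)\ne0$, and $s>p/\sigma$. So, at every $x$, the empirical distribution function has error $o(n^{1/p-1})$ a.s. if and only if $\frac1p>\frac32-\sigma$ and $E|\xi_0|^s<\infty$.

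For $h(x)=|x|$ and symmetric innovations, (2) holds if and only if $E|\xi_0|^{p/\sigma}<\infty$ and $\frac1p>2-2\sigma$.

#### 3.1.3 Lagged statistics and robust outer products

Suppose $X_k$ is real, $c_l\sim c_*l^{-\sigma}$ with $c_*\ne0$, and $\phi$ decays at a power rate. Then $(X_k,\dots,X_{k+v})$ satisfies (S2), because such coefficients cannot eventually obey a linear recurrence with constant coefficients. Theorem 3 therefore applies to level crossings, ordinal patterns and other functions of finitely many lags.

In any dimension, $\mu_1=0$ when $\xi_0$ is symmetric and $h$ is even. Under (S1) or (S2), every bounded even $h$ then satisfies (2) if $E|\xi_0|^{p/\sigma}<\infty$ and $\frac1p>2-2\sigma$. The entries of the normalized outer product $X_kX_k^T/|X_k|^2$ are an example.

## 4. Proofs

### 4.1 Notation list

We write $u\ll v$ for $|u|\le Cv$, and $u\asymp v$ when this holds in both directions. Constants may depend on the model, $p$, $h$ and $H$. They depend on an auxiliary gauge $G$ only through its constant $D$.

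Put $\bar c_l=(1+|l|)^{-\sigma}$ and $\Delta_xu(y)=u(y+x)-u(y)$. The operator $E_l$ integrates out $\xi_l$, and $Q_A=\prod_{l\in A}(I-E_l)$. A function $g$ is *dominated* by $G$ if $\int_{x+[0,1]^d}|g|\le G(x)$ for all $x$.

Let $\Sigma_0=\{|x|\le1\}$, let $\Sigma_b=\{2^{b-1}<|x|\le2^b\}$ for $b\geq1$, and let $\pi_b=P(\xi_0\in\Sigma_b)$. Define
$$\lambda_b(G)=\sum_{i=0}^b2^{(b-i)/\sigma}G(2^i),\qquad [G]=\sum_{b\ge0}\lambda_b(G)\pi_b.$$
Both are linear and monotone in $G$, and $2\lambda_b\le\lambda_{b+1}\ll\lambda_b$. Grouping lags dyadically gives $\Lambda(|x|)\asymp\lambda_b(H)$ for $x\in\Sigma_b$, $b\ge1$. It also gives
$$\sum_lE\big[G(\bar c_l\xi_0);\,\bar c_l|\xi_0|>1\big]\ll[G]. \tag{5}$$
The terms in (5) decrease with $|l|$, so the $l$-th is $\ll\bar c_l[G]$.

We use three classical inequalities.

- *von Bahr–Esseen* [1]. Martingale differences satisfy $E|\sum u_i|^t\le2\sum E|u_i|^t$ for $1\le t\le2$. By iteration, if $u_A$ is a function of $(\xi_l)_{l\in A}$ centered in each variable, then
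$$E\Big|\sum_{|A|=j}u_A\Big|^t\le2^j\sum_{|A|=j}E|u_A|^t. \tag{6}$$
- *Rademacher–Menshov* [13, Theorem 2.4.1]. If every sum of $l$ consecutive terms of $u_1,\dots,u_L$ has second moment at most $vl$, then $\|\max_n|\sum_{i\le n}u_i|\|_2\le\sqrt{vL}\,\log_2(2L)$.
- *Kochen–Stone* [6]. If $\sum P(F_l)=\infty$, then $P(F_l\text{ i.o.})\ge\limsup_n\big(\sum_{l\le n}P(F_l)\big)^2/\sum_{l,l'\le n}P(F_l\cap F_{l'})$.

### 4.2 Four lemmas

**Lemma 1.** *For every gauge $G$ and every $\mathcal P\subset\mathbb Z$, $EG(\sum_{l\in\mathcal P}c_l\xi_l)\ll[G]$.*

**Proof.** Call $l$ large if $\bar c_l|\xi_l|>1$. By (1), $\sum_lE(|\bar c_l\xi_0|^2\wedge|\bar c_l\xi_0|)<\infty$. Hence the sum of the terms that are not large has all moments bounded, uniformly in $\mathcal P$. Since $G(y)\ll G(0)(1+y)^\kappa$ with $\kappa=\log_2D$, that sum contributes $\ll G(0)$.

Let $\nu_l$ count the large indices other than $l$. It is independent of $\xi_l$ and has bounded moments of every order. The value of $G$ at the sum of the large terms is
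$$\ll G(0)+\sum_l(1+\nu_l)^\kappa G(\bar c_l\xi_l)1_{\{l\text{ large}\}}.$$
Now use (5). $\square$

For $\tau\in[0,1]$, let $\xi_l^\tau$ equal $\xi_l$ with probability $\tau$ and an independent copy otherwise, independently over $l$.

**Lemma 2.** *Assume (S1) or (S2), and fix $M$ and $L$. There is $k_0$ such that, for $k\ge k_0$, $\tau\in[0,1]$ and $|A|\le M$, the vector*
$$\Theta=(\Theta',\Theta'')=\Big(\sum_{l\notin A}c_{-l}\xi_l,\ \sum_{l\notin A}c_{k-l}\xi_l^\tau\Big)$$
*has a $C^L$ density $f_\Theta$. Uniformly in $k$, $\tau$, $A$, and for every gauge $G$,*
$$\sum_{n\in\mathbb Z^{2d}}G(n)\sup_{n+[0,1]^{2d}}|\partial^\gamma f_\Theta|\ll[G],\qquad|\gamma|\le L. \tag{7}$$

**Proof.** The index $l=-i$ contributes the factor
$$\Phi_i=\tau\phi(c_i^Tu+c_{i+k}^Tw)+(1-\tau)\phi(c_i^Tu)\phi(c_{i+k}^Tw)$$
to the characteristic function of $\Theta$ at $(u,w)$. Put $T=|u|\vee|w|$. Given $R$, we first partition $\mathbb Z$ into two sets so that the product of the $|\Phi_i|$ over either set, with any $M$ factors removed, is $\ll(1+T)^{-R}$.

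**Step 1:** Fourier decay under (S2).

Choose disjoint finite sets $B_1,\dots,B_{2R'}$ such that the columns of $(c_i)_{i\in B_e}$ span $\mathbb R^d$ for each $e$. For large $k$ these sets and their translates $B_e-k$ are all disjoint. Put $B_e\cup(B_e-k)$ in the first part if $e\le R'$ and in the second part otherwise. Assign the remaining indices arbitrarily.

If $|u|\ge|w|$, each $B_e$ contains an $i$ with $|c_i^Tu|\gg T$. For large $k$ we also have $|c_{i+k}^Tw|\le\frac12|c_i^Tu|$, so $|\Phi_i|\ll T^{-\delta}$. If $|w|>|u|$, use $B_e-k$ instead. It remains to take $R'\ge M+R/\delta$.

**Step 2:** Fourier decay under (S1).

We use the even and the odd integers. By symmetrization, there is $\epsilon>0$ with $|\phi(z)|\le1-\epsilon|z|^2$ for $|z|\le\epsilon$. It suffices to find, for large $T$, at least a constant times $T^{1/2}$ consecutive indices at which $|\Phi_i|$ is bounded away from $1$.

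If $|u|\ge|w|$, define $i_0\asymp T^{1/\sigma}$ by $|c_*^Tu|i_0^{-\sigma}=\epsilon/2$. Then $|c_i^Tu|\in[\epsilon/5,3\epsilon/5]$ for $i\in[i_0,2i_0]$. If $|w|>|u|$, do the same with $c_{i+k}^Tw$ and $i+k\in[i_0,2i_0]$. This settles $\tau\le\frac12$. It also settles $\tau>\frac12$ when $k\ge\kappa T^{1/\sigma}$ for a large constant $\kappa$, since the other summand is then $\ll Tk^{-\sigma}$ and so at most $\epsilon/10$.

Let $\tau>\frac12$ and $k_0\le k<\kappa T^{1/\sigma}$. For $i\ge1$,
$$c_i^Tu+c_{i+k}^Tw=\psi(i)+O(Ti^{-1-\sigma}),\qquad\psi(x)=x^{-\sigma}v(x),\qquad v(x)=c_*^T\Big(u+\big(\tfrac x{x+k}\big)^\sigma w\Big).$$
The derivative $v'(x)=\sigma kx^{\sigma-1}(x+k)^{-1-\sigma}c_*^Tw$ has a fixed direction, and its norm varies by a factor of at most $4$ on $[x,2x]$. Therefore $x\sup_{[x,2x]}|v'|\le8\sup_{[x,2x]}|v|$. With $\psi^*(x)=\sup_{[x,2x]}|\psi|$, we obtain
$$\sup_{[x,2x]}|\psi'|\ll\psi^*(x)/x,\qquad\psi^*(x)\gg Tk(x+k)^{-1-\sigma}. \tag{8}$$
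The second bound follows from the formula for $v'$ if $|w|\ge T/2$, and from $|v|\gg T$ otherwise.

At $x_0=\kappa_1T^{1/(1+\sigma)}$, (8) gives $\psi^*(x_0)\ge\epsilon_1\min(k_0\kappa_1^{-1-\sigma},\kappa^{-\sigma})$, with $\epsilon_1>0$ independent of $\kappa_1$ and $k_0$. Set $\epsilon_2=\min(\epsilon/2,\epsilon_1\kappa^{-\sigma})$. Choose $\kappa_1$ so that the $O$-term is at most $\epsilon_2/4$ for $i\ge x_0$. Then choose $k_0$ so that $\psi^*(x_0)\ge\epsilon_2$.

Since $\psi$ tends to zero, there is a last point $x_1\ge x_0$ where $|\psi|=\epsilon_2$. By (8), $|\psi|\in[\epsilon_2/2,\epsilon_2]$ on an interval of length $\gg x_1$ starting at $x_1$. There $|c_i^Tu+c_{i+k}^Tw|\in[\epsilon_2/4,\epsilon]$, as required.

**Step 3:** Insert the weight.

The partition writes $\Theta=\Theta_0+\Theta_1$, with independent summands. Their densities $f_0,f_1$ have uniformly bounded derivatives up to any prescribed order. By the Gagliardo–Nirenberg interpolation inequality on a unit cube $\mathcal Q$, for any fixed $\varepsilon>0$ and $R$ large enough,
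$$\sup_{\mathcal Q}|\partial^\gamma f_e|\ll P(\Theta_e\in\mathcal Q)^{1-\varepsilon}.$$
Lemma 1 gives $E|\Theta_e|\ll1$. For small $\varepsilon$, Hölder's inequality then yields $\|\partial^\gamma f_e\|_*\ll1$, where $\|u\|_*$ is the sum of $\sup_{\mathcal Q}|u|$ over lattice cubes. Note that $\|u*v\|_*\ll\|u\|_*\|v\|_{L^1}$.

For $y\ge1$, let $\chi$ be a dilate of a fixed smooth cutoff, equal to $1$ on $\{|x|\le y\}$ and to $0$ on $\{|x|\ge2y\}$. On $\{|x|>4y\}$,
$$f_\Theta=(\chi f_0)*((1-\chi)f_1)+((1-\chi)f_0)*f_1.$$
Put the derivatives on $\chi f_0$ in the first term and on $f_1$ in the second. For a constant $C$, this gives
$$\sum_{|n|>Cy}\ \sup_{n+[0,1]^{2d}}|\partial^\gamma f_\Theta|\ll P(|\Theta_0|>y)+P(|\Theta_1|>y).$$
Integrating against $dG$ bounds the left side of (7) by a constant times $G(1)+EG(\Theta_0)+EG(\Theta_1)$. Lemma 1 finishes the proof. $\square$

Integrating out $\Theta''$ gives (7) for the density of $\Theta'$, for every $L$. Let $g$ be dominated by $G$, and put
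$$K(y)=Eg(\Theta'+y),\qquad \mathcal K(y,y')=E[g(\Theta'+y)g(\Theta''+y')].$$
Differentiating the densities, we obtain, whenever the right sides are finite,
$$|\partial^\gamma K(y)|\ll[G]+G(y),\qquad|\partial^\gamma\mathcal K(y,y')|\ll[G^2]+G^2(|y|+|y'|). \tag{9}$$
In particular $h_\infty$ is smooth and $\mu_j=(-1)^j\int h\,\nabla^jf$, where $f$ is the density of $X_0$.

**Lemma 3.** *Let $t\ge1$, $\kappa,\delta>0$, $t_{b+1}\ge2t_b>0$, and $v_b\ge0$ with $\sum_bv_b<\infty$. Put $x=2^{\kappa r}/t_b$. If $\|U_{r,b}\|_t\ll(x\wedge x^{-1})^\delta v_b^{1/t}$, then $\sum_b|U_{r,b}|\to0$ a.s. as $r\to\infty$.*

**Proof.** The weights $(x\wedge x^{-1})^\delta$ have bounded row and column sums. Minkowski's and Jensen's inequalities give $\sum_rE(\sum_b|U_{r,b}|)^t\ll\sum_bv_b$. $\square$

We may apply Lemma 3 separately to the ranges $x<1$ and $x\ge1$, with different $t$.

**Lemma 4.** *Let $\frac1\sigma<t\le2$, $\eta>\frac1t$ and $\eta\ge1-j(\sigma-\frac1t)$. Then*
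$$\big\|\max_{n\le N}|Z_{n,j}|\big\|_t\ll|\mu_j|\,\|\xi_0\|_t^j\,N^\eta,$$
*with a constant that does not depend on the law of $\xi_0$.*

**Proof.** By (6), a bound for $\|Z_{n,j}\|_t$ follows from one for the $\ell^t(\mathbb Z^j)$ norm of the array $\sum_{k\le n}\prod_i\bar c_{k-l_i}$. Restrict each factor to $1+|k-l_i|\in[n_i,2n_i)$, with dyadic $n_1\le\dots\le n_j$. The restricted array has $\ll(n+n_1)n_2\cdots n_j$ nonzero entries, each $\ll(n\wedge n_1)\prod_in_i^{-\sigma}$. Summing the norms gives
$$\sum_{n_1\text{ dyadic}}(n\wedge n_1)(n+n_1)^{1/t}\,n_1^{-1/t-j(\sigma-1/t)}\ll n^\eta.$$
By stationarity and binary expansion of $n$,
$$\big\|\max_{n\le2^r}|Z_{n,j}|\big\|_t\le\sum_{i\le r}2^{(r-i)/t}\|Z_{2^i,j}\|_t.$$
The result follows because $\eta>1/t$. $\square$

### 4.3 A first result for bounded functions

Put $\alpha=2\wedge\frac p\sigma$, so that $\alpha>p$ and $\alpha\sigma>1$. Fix an integer $M>J$ with $(M-1)(\alpha\sigma-1)>1$. We write $\mu_j(g)$ and $Y_{k,j}(g)$ for the quantities built from $g$, with $Y_{k,0}(g)=Eg(X_0)$.

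**Proposition 1.** *Assume (S1) or (S2), and $E|\xi_0|^\alpha<\infty$. Let $g$ be bounded and dominated by a bounded gauge $G$. Then*
$$g(X_k)=\sum_{j=0}^{M-1}Y_{k,j}(g)+W_k(g)+\rho_k(g),$$
*where the last two terms satisfy the following bounds.*

**(a)** *$\max_{n\le N}|\sum_{k\le n}W_k(g)|\le\sum_bU_{N,b}(g)$, where for $t\in\{1,\alpha\}$,*
$$\|U_{N,b}(g)\|_t\ll\ell_b(G)(N\pi_b)^{1/t},\qquad\ell_b(G)=\lambda_b(G)+2^{b/\sigma}[G].$$

**(b)** *For every integer interval $I$, $E(\sum_{k\in I}\rho_k(g))^2\ll|I|\,(Eg(X_0)^2+[G^2])$.*

**Proof.** **Step 1:** Split the Hoeffding decomposition at order $M$.

In $L^2$, $g(X_k)$ is the orthogonal sum over finite sets $A$ of
$$g_{k,A}=Q_AE[g(X_k)\mid\xi_l,\ l\in A].$$
Put $\rho_k=\sum_{|A|\ge M}g_{k,A}$.

For $1\le j=|A|<M$, let $x_l=c_{k-l}\xi_l$ and $K(y)=Eg(y+\sum_{l\notin A}x_l)$. This $K$ obeys (9). The operator $Q_A$ annihilates functions that omit one of the variables in $A$. Hence
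$$g_{k,A}=\mu_j(g)[x_l:l\in A]+Q_A\omega_{k,A},\qquad\omega_{k,A}=\Big(\prod_{l\in A}\Delta_{x_l}\Big)K(0)-\mu_j(g)[x_l:l\in A].$$
We set $W_k=\sum_{1\le|A|<M}Q_A\omega_{k,A}$, which converges in $L^\alpha$ by (6).

**Step 2:** Bound $\omega_{k,A}$ pointwise.

Let $z_l=\bar c_{k-l}(1+|\xi_l|)$. Let $l^*$ be the first index at which $z=\max_{l\in A}z_l$ is attained. We claim that
$$|\omega_{k,A}|\ll\Psi(z)\prod_{l\in A\setminus\{l^*\}}z_l,\qquad\Psi(z)=\begin{cases}[G]z^2,&z\le1,\\G(z)+[G]z,&z>1.\end{cases} \tag{10}$$
Since $\mu_j(g)=E\nabla^jK(\sum_{l\in A}x_l)$, (9) and (5) give
$$|\mu_j(g)-\nabla^jK(0)|\ll\sum_{l\in A}E\big[(|x_l|\wedge1)([G]+G(x_l))\big]\ll[G]\sum_{l\in A}\bar c_{k-l}\ll[G]z.$$
If $z\le1$, the mixed difference differs from $\nabla^jK(0)[x_l:l\in A]$ by $\ll[G]z\prod_{l\in A}z_l$. This proves (10) in that case.

If $z>1$, bound the two terms of $\omega_{k,A}$ separately. In the first, estimate every difference except $\Delta_{x_{l^*}}$ by a derivative and use (9). In the second, use $|\mu_j(g)|\ll[G]$.

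The function $\Psi$ is nondecreasing. With $\Psi_{i,b}=\Psi(\bar c_i2^{b+1})$, the inequalities $\frac12<\sigma<1$ give
$$\sum_{i\in\mathbb Z}\Psi_{i,b}\ll\ell_b(G). \tag{11}$$

**Step 3:** Prove (a) by fixing the lag and the size of the leading innovation.

For fixed $j,i,b$, define
$$W_k^{j,i,b}=\sum_{|A|=j,\ A\ni k-i}Q_A\big(\omega_{k,A}1\{l^*=k-i,\ \xi_{k-i}\in\Sigma_b\}\big).$$
This equals $(I-E_{k-i})V$, where $V$ is the same sum with $Q_{A\setminus\{k-i\}}$ in place of $Q_A$. Apply (6) conditionally on $\xi_{k-i}$. By (10) and $\sum_lEz_l^\alpha<\infty$,
$$E(|V|^\alpha\mid\xi_{k-i})\ll\Psi_{i,b}^\alpha1\{\xi_{k-i}\in\Sigma_b\}.$$
Consequently
$$\|W_k^{j,i,b}\|_t\ll\Psi_{i,b}\pi_b^{1/t},\qquad t\in\{1,\alpha\}. \tag{12}$$
The same bound holds for any subfamily of the sets $A$. By (11) and dominated convergence, $W_k=\sum_{j,i,b}W_k^{j,i,b}$ in $L^1$.

We claim that
$$\Big\|\max_{n\le N}\Big|\sum_{k\le n}W_k^{j,i,b}\Big|\Big\|_t\ll\Psi_{i,b}(N\pi_b)^{1/t},\qquad t\in\{1,\alpha\}. \tag{13}$$
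For $t=1$ this is the triangle inequality. For $t=\alpha$ we use the standard random-partition form of decoupling (see [2]).

Let $\mathcal D$ contain each integer independently with probability $\frac12$. Retain only the terms with $A\cap\mathcal D=\{k-i\}$. Averaging over $\mathcal D$ returns $2^{-j}$ times the original sum, so by convexity we may fix $\mathcal D$. Given $(\xi_l)_{l\notin\mathcal D}$, the retained sums for different $k$ are independent and centered. Doob's inequality, the von Bahr–Esseen inequality and (12) prove (13).

Let $U_{N,b}$ be the sum over $j$ and $i$ of the maxima in (13). Then (11) gives (a).

**Step 4:** Prove (b) by partial resampling.

For every integer $n\ge M$,
$$M\binom nM\int_0^1(1-\tau)^{M-1}\tau^{n-M}d\tau=1.$$
Therefore
$$E\rho_0\rho_k=M\int_0^1(1-\tau)^{M-1}\sum_{|A|=M}\Gamma_A\,d\tau,\qquad\Gamma_A=\sum_{B\supset A}\tau^{|B|-M}E[g_{0,B}\,g_{k,B}].$$
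Replacing $\xi_l$ by $\xi_l^\tau$ for $l\notin A$, and averaging over the resampling, multiplies the component indexed by $B$ by $\tau^{|B\setminus A|}$. So, with $\Theta$ as in Lemma 2,
$$\Gamma_A=E\Big[\Big(\prod_{l\in A}\Delta_{c_{-l}\xi_l}\Big)g(\Theta')\cdot Q_A\Big(\prod_{l\in A}\Delta_{c_{k-l}\xi_l}\Big)g(\Theta'')\Big].$$

Let $k\ge k_0$, with $L=2M$ in Lemma 2. Expand $Q_A$ using independent copies $\xi_l'$, and integrate out $\Theta$. This leaves $2^M$ expectations of mixed differences of $\mathcal K$ of order $2M$. Put
$$\zeta_l=|\xi_l|\vee|\xi_l'|,\qquad\theta_l=(\bar c_l\zeta_l\wedge1)(\bar c_{k-l}\zeta_l\wedge1),\qquad y_l=(\bar c_l\vee\bar c_{k-l})\zeta_l.$$
Estimate differences with small increments by derivatives, and the others by the triangle inequality. By (9),
$$|\Gamma_A|\ll E\Big[\prod_{l\in A}\theta_l\cdot\Big([G^2]+\sum_{l\in A}G^2(y_l)\Big)\Big].$$
Now
$$\sum_lE\theta_l\ll\sum_l(\bar c_l\bar c_{k-l})^{\alpha/2}\ll k^{1-\alpha\sigma},$$
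while $\sum_lE[\theta_lG^2(y_l)]\ll[G^2]$ by (5). Independence over $l$ gives
$$|E\rho_0\rho_k|\ll[G^2]\,k^{-(M-1)(\alpha\sigma-1)},$$
which is summable. For $0\le k<k_0$, use $|E\rho_0\rho_k|\le Eg(X_0)^2$. This proves (b). $\square$

### 4.4 Proof of Theorem 3

By linearity we may assume $h\ge0$ when proving (4). After enlarging $H$ by a constant factor, $h^p$ is dominated by $H^p$. The moment assumption says that $\sum_b\lambda_b(H)^p\pi_b<\infty$. It implies $E|\xi_0|^{p/\sigma}<\infty$. It also implies $[H^p]<\infty$, since $\lambda_b(H^p)\le\lambda_b(H)^p$.

**Step 1:** Divide $h$ by height.

Let $h_0=h1\{h\le1\}$, and $h_a=h1\{2^{a-1}<h\le2^a\}$ for $a\ge1$. The function $h_a$ is dominated by
$$G_a=2\min(2^a,\ 2^{-a(p-1)}H^p).$$
These gauges share one constant $D$. Summing geometric series gives
$$\sum_aG_a\ll H,\qquad\sum_a2^{-a(2-p)}G_a^2\ll H^p. \tag{14}$$
Put $e_0=1$ and $e_a=\sum_{|\gamma|<M}\int h_a^p|\partial^\gamma f|$ for $a\geq1$. Put also $v_a=e_a+2^{-a(2-p)}[G_a^2]$. Lemma 2 and (14) show that $\sum_av_a<\infty$. Moreover,
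$$Eh_a(X_0)^2\le2^{a(2-p)}e_a,\qquad|\mu_j(h_a)|\ll2^{-a(p-1)}e_a\quad(0\le j<M).$$
Define
$$R_n(g)=\sum_{k\le n}\Big(g(X_k)-\sum_{j=0}^{M-1}Y_{k,j}(g)\Big),\qquad V_k^a=\sum_{j=0}^{M-1}|Y_{k,j}(h_a)|.$$
By (6), $\|V_k^a\|_\alpha\ll2^{-a(p-1)}e_a$. Also $R_n(h)=\sum_aR_n(h_a)$ in $L^1$. We show that, along $N=2^r$,
$$N^{-1/p}\sum_a\max_{n\le N}|R_n(h_a)|\to0\quad\text{a.s.} \tag{15}$$

**Step 2:** Treat the heights above $N^{1/p}$.

Put $x=N^{1/p}2^{-a}$. If $x<1$, the triangle inequality gives
$$N^{-1/p}E\max_{n\le N}|R_n(h_a)|\ll x^{p-1}e_a.$$
Lemma 3 with $t=1$ disposes of these terms.

**Step 3:** Treat each remaining height on its own grid.

A direct maximal inequality would lose a logarithm here. We avoid this by letting the grid depend on the height, an idea of Rio [12] (see also Thành [16]).

For $x\ge1$, let $L$ be the smallest power of two that is at least $x^{p\alpha/(\alpha-1)}\wedge N$. Divide $\{1,\dots,N\}$ into $L$ equal blocks. Since $h_a\ge0$, comparison with the two neighboring grid points and Proposition 1 give
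$$\max_{n\le N}|R_n(h_a)|\le\max_{n\in\text{grid}}\Big|\sum_{k\le n}\rho_k(h_a)\Big|+1_{\{L<N\}}\max_{\text{blocks }I}\sum_{k\in I}V_k^a+\sum_bU_{N,b}(h_a). \tag{16}$$

Divide (16) by $N^{1/p}$. By Proposition 1(b) and the Rademacher–Menshov inequality, the first term then has $L^2$ norm
$$\ll(1+\log x)\,x^{p/2-1}v_a^{1/2}.$$
The second has $L^\alpha$ norm, and hence $L^1$ norm,
$$\ll1_{\{L<N\}}\,x^{p-1}L^{1/\alpha-1}e_a\le x^{-1}e_a.$$
Lemma 3 applies to both.

For the third term, sum over $a$ first. By linearity and (14), $\sum_a\ell_b(G_a)\ll\lambda_b(H)$. With $y=N^{1/p}/\lambda_b(H)$, Proposition 1(a) yields
$$\Big\|N^{-1/p}\sum_aU_{N,b}(h_a)\Big\|_t\ll y^{p/t-1}\big(\lambda_b(H)^p\pi_b\big)^{1/t},\qquad t\in\{1,\alpha\}.$$
Apply Lemma 3 with $t=1$ for $y<1$ and with $t=\alpha>p$ for $y\ge1$. This proves (15).

**Step 4:** Remove the polynomial forms of order greater than $J$.

If $j>J$, then $1-j(\sigma-\frac1\alpha)<\frac1p$. For $\alpha=2$ this follows from the definition of $J$. For $\alpha=p/\sigma$ it follows from $j\sigma\ge2\sigma>1$. Lemma 4 therefore applies with $t=\alpha$ and some $\eta<1/p$. By Borel–Cantelli along $N=2^r$, $Z_{n,j}=o(n^{1/p})$ a.s. Together with (15), this proves (4).

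**Step 5:** Deduce the MSLLN.

If $m\ge2$, then (iii) gives $m>J$ and the sum in (4) vanishes.

If $m=1$, then (iii) gives $J=1$ and $1/\sigma<s<2$. Write $Z_{n,1}=\sum_bZ_{n,1}^b$, where $Z_{n,1}^b$ is built from the centered versions of $\xi_l1\{\xi_l\in\Sigma_b\}$. Put $y=N^{1/s}2^{-b}$. For $t\in(1/\sigma,2]$, Lemma 4 with $\eta=1-\sigma+1/t$ gives
$$N^{-1/p}\big\|\max_{n\le N}|Z_{n,1}^b|\big\|_t\ll y^{s/t-1}(2^{bs}\pi_b)^{1/t}.$$
By (iv), $\sum_b2^{bs}\pi_b<\infty$. Lemma 3, with $t=2$ for $y\ge1$ and $t\in(1/\sigma,s)$ for $y<1$, shows that $Z_{n,1}=o(n^{1/p})$ a.s. $\square$

### 4.5 Proof of Theorem 2

Condition (S1) holds, so sufficiency follows from Theorem 3. Now assume (2).

Put $X_k^0=X_k-c_k\xi_0$. By Lemma 2 these variables have uniformly bounded densities. The variables $H(X_k^0)\ll H(X_k)+H(\xi_0)$ are uniformly integrable, since $[H]<\infty$.

**Step 1:** A converse Borel–Cantelli argument.

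Suppose $B_l$ are independent events with $\sum P(B_l)=\infty$. Suppose also that $F_l\subset B_l$ and $P(F_l)\ge\frac12P(B_l)$ for large $l$. The Kochen–Stone inequality gives
$$P(F_l\text{ i.o.})\ge\tfrac14. \tag{17}$$

Let $\Lambda_0$ be nonnegative and nondecreasing, with $\Lambda_0(y)\gg y^{1/\sigma}$ for large $y$. Suppose that for all large $|x|$ there is an interval $I(x)\subset[1,C|x|^{1/\sigma}]$ with
$$P\Big(\Big|\sum_{k\in I(x)}\big(h(X_k^0+c_kx)-\mu_0\big)\Big|\ge\Lambda_0(|x|)\Big)\ge\frac12. \tag{18}$$
We claim that $E\Lambda_0(|\xi_0|)^p<\infty$.

Otherwise the events $B_l=\{\Lambda_0(|\xi_l|)^p>l\}$ have divergent probability sum. Let $F_l$ be the part of $B_l$ on which the sum of $h(X_k)-\mu_0$ over $l+I(\xi_l)$ has modulus at least $\Lambda_0(|\xi_l|)$. On $F_l$ there is an $n$ with
$$l\le n\ll\Lambda_0(|\xi_l|)^p,\qquad |S_n|\ge\tfrac12\Lambda_0(|\xi_l|).$$
Thus (17) and (18) contradict (2).

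**Step 2:** Prove $E|\xi_0|^{p/\sigma}<\infty$, which is (ii) under (G1).

Since $m<\infty$, there is $\delta>0$ such that $h_\infty(y)\ne\mu_0$ for $0<|y|\le2\delta$. Put $y_k=c_*xk^{-\sigma}$ and $I(x)=\{k\ge1:\delta\le|y_k|\le2\delta\}$. Then $|I(x)|\asymp|x|^{1/\sigma}$. On $I(x)$, the numbers $h_\infty(y_k)-\mu_0$ have one sign and are bounded away from zero. Moreover, as $|x|\to\infty$,
$$\frac1{|I(x)|}\sum_{k\in I(x)}\big(h(X_k^0+c_kx)-h_\infty(y_k)\big)\to0\quad\text{in }L^1. \tag{19}$$

To see this, first let $h$ be continuous with compact support. By uniform continuity, we may replace $X_k^0+c_kx$ by $X_k+y_k$. Divide $I(x)$ into a fixed number of subintervals on which $y_k$ is nearly constant, and apply the $L^1$ ergodic theorem on each. For general $h$, approximate by such functions. The error is small uniformly in $k$ and in bounded shifts, by the bounded densities and uniform integrability noted above.

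Hence (18) holds with $\Lambda_0(y)=\epsilon y^{1/\sigma}$ for some $\epsilon>0$. Under (G1), $\Lambda(y)\asymp y^{1/\sigma}$ for large $y$.

**Step 3:** Prove (ii) under (G2).

We may assume $H$ is unbounded, since otherwise (G1) holds. Choose $k_1$ such that $c_k/(c_*k^{-\sigma})\in[\frac12,2]$ for $k\ge k_1$. For a large constant $\kappa$, let $I(x)=\{k:k_1\le k\le(|x|/\kappa)^{1/\sigma}\}$.

On $I(x)$, the numbers $y=c_kx$ have one sign and $|y|\gg\kappa$. Let $\varepsilon=\pm1$ be the sign of $h$ at the corresponding infinity. There is $\epsilon_1>0$, independent of large $\kappa$, such that
$$\delta_k=\big(\epsilon_1H(y)-\varepsilon(h(X_k^0+y)-\mu_0)\big)^+$$
vanishes when $|X_k^0|\le|y|/2$.

The complementary event has probability $\ll1/\kappa$, and on it $|X_k^0+y|\le3|X_k^0|$. Local integrability of $h$, the density bound and $EH(X_k^0)\ll1$ therefore give
$$E\delta_k\ll H(y)/\kappa+1.$$
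For large $\kappa$ we obtain $E\delta_k\le\frac14\epsilon_1H(y)$. By Markov's inequality, with probability at least $\frac12$,
$$\varepsilon\sum_{k\in I(x)}\big(h(X_k^0+c_kx)-\mu_0\big)\ge\frac{\epsilon_1}2\sum_{k\in I(x)}H(c_kx)\gg\Lambda(|x|).$$
The last bound uses monotonicity and doubling. Step 1 now gives (ii).

**Step 4:** Prove (i).

We first show that $f>0$ everywhere; this does not use (2). By the proof of Lemma 2, the even and odd parts of the series for $X_0$ have continuous densities.

Each part also has full support. Indeed, $\xi_0$ has support points of both signs, and along either parity $c_l\to0$ and $\sum|c_l|=\infty$. A greedy choice of these support points makes the partial sums approach any prescribed value, while the tails of the random series tend to zero in probability. So the convolution $f$ is positive.

If (i) fails, there is a compact set whose subsets $\mathcal E_n=\{|h|>n^{1/p}\}$ have Lebesgue measures with $\sum|\mathcal E_n|=\infty$. Positivity gives $P(X_n\in\mathcal E_n)\gg|\mathcal E_n|$. Lemma 2 with $\tau=1$ gives
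$$P(X_n\in\mathcal E_n,\ X_{n'}\in\mathcal E_{n'})\ll|\mathcal E_n||\mathcal E_{n'}|,\qquad|n-n'|\ge k_0.$$
By Kochen–Stone, $|h(X_n)|>n^{1/p}$ infinitely often with positive probability. This contradicts (2).

**Step 5:** Prove (iii) and (iv).

Theorem 3 now applies, so $T_n=\sum_{j\le J}Z_{n,j}=o(n^{1/p})$ a.s.

*Case $p>2\sigma$.* The innovations have a moment of order $t=p/\sigma>2$. Since $T_n$ is multilinear of degree at most $J$, iterating Burkholder's and Minkowski's inequalities gives $\|T_n\|_t\ll\|T_n\|_2$.

Suppose (iii) fails, so that $m\le J$. Use orthogonality, keeping only index sets contained in $[-2n,-n]$. For these sets all the coefficients $c_{k-l}$ have one sign and size $\asymp n^{-\sigma}$. Thus
$$\|T_n\|_2\ge\|Z_{n,m}\|_2\gg n^{1-m(\sigma-1/2)}\ge n^{1/p}.$$
By the Paley–Zygmund inequality, $n^{-1/p}T_n$ does not tend to zero in probability, a contradiction. So (iii) holds. It forces $m\ge2$, because $1-\frac1p>1-\frac1{2\sigma}>\sigma-\frac12$. Hence (iv) is vacuous.

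*Case $p\le2\sigma$.* Here $1-\frac1p<2(\sigma-\frac12)$. Thus $J=1$, and there is nothing to prove if $m\ge2$.

If $m=1$, then $\sum_{k\le n}X_k=o(n^{1/p})$ a.s. Each $\xi_l$ with $-2n\le l\le-n$ enters this sum with a coefficient of size $\asymp n^{1-\sigma}$. The characteristic function of $n^{\sigma-3/2}\sum_{k\le n}X_k$ at the point $1$ therefore has modulus at most $(1-\epsilon/n)^n$ for some $\epsilon>0$. So this variable does not tend to zero in probability. It follows that $\frac1p>\frac32-\sigma$, which is (iii).

Finally, write
$$\sum_{k=l+1}^{2l}X_k=\xi_l\sum_{i=1}^lc_i+\Xi_l.$$
The variable $\Xi_l$ is independent of $\xi_l$. Also $l^{-1/p}\Xi_l\to0$ in probability, because $1-\sigma<1/p$.

If $E|\xi_0|^s=\infty$, apply (17) with $B_l=\{|\xi_l|>l^{1/s}\}$ and $F_l=B_l\cap\{|\Xi_l|\le\epsilon l^{1/p}\}$. On $B_l$, the first term has modulus $\gg l^{1/s+1-\sigma}=l^{1/p}$. For small $\epsilon$, this contradicts $\sum_{k\le n}X_k=o(n^{1/p})$ a.s. Hence (iv) holds. $\square$
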